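# Sharp rates for the separation of periodic orbits in the leading delay coordinates of chaotic attractors

Claude

*Autonomous unpublished manuscript*

## Abstract

This work determines when, and how fast, unstable periodic orbits contract to clusters in the leading singular coordinates of a Hankel matrix. Patil, Kaiser, Kutz and Brunton observed such clusters in three coordinates. They proved that some combination of all the coordinates converges to the time average of the orbit as the height $p$ of the matrix grows. We treat a fixed number $J$ of leading coordinates, for signals with exponentially decaying correlations, and find three regimes. If the chaotic signal has nonzero mean, the orbit average is resolved to order $p^{-1}$. If it has zero mean and its power spectrum has a unique nondegenerate maximum at zero frequency, the order is $p^{-2\lceil J/2\rceil}$, and we compute the positions and limiting shapes of the orbits. If it has zero mean and zero frequency is not a maximum, no fixed number of leading coordinates produces contraction. The orders are shown to be optimal for individual orbits. We also give a sufficient width for the Hankel matrix and apply the results to the Lorenz and Rössler systems.

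## 1 Introduction

Unstable periodic orbits (UPOs) organize the motion on a chaotic attractor [2], and time-delay embeddings make that motion accessible from a single measured signal [3]. In practice, the delay vectors are compressed to a few coordinates by the singular value decomposition (SVD) of a Hankel matrix. This step underlies singular spectrum analysis [4, 5], delay-based Koopman models [6, 7] and space-time proper orthogonal decomposition [8]. It is therefore natural to ask what these few coordinates retain about the UPOs.

Patil et al. [1] projected UPOs onto the three leading singular vectors of a chaotic trajectory. They found that the orbits form ordered clusters as the height $p$ increases. Their Theorem 1 shows that the flat average of a delay vector tends to the time average of the orbit. Their Lemma 1 and Theorem 2 express this average through the full set of singular coordinates. These statements give no rate, and they do not say whether the leading coordinates see the average at all. With all $p$ coordinates available, weighted Birkhoff averages converge faster than any power of $p$ [9–11]. Those weights are chosen freely, whereas the leading singular vectors are dictated by the chaotic data.

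A separate literature describes the extreme eigenvalues [12–14] and eigenvectors of Toeplitz matrices. Böttcher et al. [15] proved that extreme eigenvectors approach sine vectors in norm, and Rojas [16] recently treated several quadratic spectral peaks. For simple-loop symbols, which have only two intervals of monotonicity, Wiener–Hopf factorization gives finer formulas [17, 18]. Convergence in norm suffices to locate the clusters to first order when the peak is at zero frequency. It cannot give their size, which turns out to be of order $p^{-3/2}$ for delay vectors of norm of order $p^{1/2}$. We adapt the Wiener–Hopf method to arbitrary analytic spectra and nonzero means, and we control the cancellations that can occur between modes.

The contributions of this paper are as follows:

- First, for a spectral peak at zero frequency, it gives the position, size and limiting shape of each embedded orbit (Theorem 1).
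- Second, it constructs one linear functional of $J$ leading coordinates, the same for all orbits, that returns the orbit average with error $O(p^{-2\lceil J/2\rceil})$ (Theorem 2). Three coordinates give order $p^{-4}$, while the flat average of [1] uses every coordinate and has order $p^{-1}$.
- Third, it proves lower bounds for every linear functional of the leading coordinates (Theorem 3). These show that the rates are sharp, and that contraction fails for some linear observables of the Lorenz attractor.

Section 2 introduces the systems and the assumptions. Section 3 contains the theorems and their proofs, and Section 4 applies them to specific attractors.

## 2 Background

Vectors are bold, $\mathbf 1$ is the vector of ones, and $\mathbb T$ is the unit circle. A vector $\mathbf w=(w_0,\dots,w_{p-1})^T$ has generating polynomial $W(z)=\sum_n w_nz^n$. For a Laurent series, $\|\cdot\|$ denotes the sum of the moduli of its coefficients.

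### 2.1 Lorenz attractor

The classical Lorenz system is
$$\dot x_1=10(x_2-x_1),\qquad \dot x_2=28x_1-x_2-x_1x_3,\qquad \dot x_3=x_1x_2-\tfrac83x_3 .$$
Its attractor carries a unique SRB measure [19]. With respect to this measure, correlations of smooth observables decay exponentially [20]. A UPO is labeled by its sequence of loops around the lobes $A$ and $B$, and $\rho$ denotes the ratio of the numbers of $A$ and $B$ symbols. The computations in [1] indicate that the orbit average of $x_1$ is nearly proportional to $(\rho-1)/(\rho+1)$.

### 2.2 Rössler attractor

The Rössler system studied in [1] is
$$\dot x_1=-x_2-x_3,\qquad \dot x_2=x_1+0.43295\,x_2,\qquad \dot x_3=2+x_3(x_1-4).$$
It is observed through $x_2$, and its attractor lies in the forward invariant half-space $x_3>0$.

### 2.3 Hankel matrix and time delay embedding

Consider a smooth flow on a compact invariant set, a smooth observable $g$, and a sampling interval $\tau$. Let $\mu$ be an invariant probability measure that is ergodic for the time-$\tau$ map. Let $m=\int g\,d\mu$, and let $r_n$ be the autocovariance of $g$ at lag $n\tau$.

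**Standing assumption.** The $r_n$ decay exponentially, and $r_n\ne0$ for some $n\neq0$.

The power spectrum $f(z)=\sum_n r_nz^n=f(1/z)$ is then nonconstant, analytic near $\mathbb T$, and nonnegative on $\mathbb T$. Set
$$M=\max_{\mathbb T}f,\qquad a=M-f,$$
and let $2d\geq 2$ be the number of zeros of $a$ on $\mathbb T$, counted with multiplicity. We distinguish three regimes:

- **Regime I:** $m\neq0$.
- **Regime II:** $m=0$, the only zero of $a$ on $\mathbb T$ is $z=1$, and $a(e^{is})=\chi s^2+O(s^4)$ with $\chi>0$.
- **Regime III:** $m=0$ and $f(1)<M$.

The only case omitted is $m=0$ with a degenerate or tied maximum at zero frequency.

Let $H^c$ be the $p\times q$ Hankel matrix of a $\mu$-typical trajectory. By Birkhoff's theorem,
$$\lim_{q\to\infty}\tfrac1qH^c(H^c)^T=C_p:=T_p+m^2\mathbf 1\mathbf 1^T,\qquad T_p=(r_{i-l})_{i,l=0}^{p-1}.$$
We work in this limit until Section 3.3. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $C_p$, let $\mathbf u_j$ be real orthonormal eigenvectors, and put $\kappa_j=M-\lambda_j$. Since $C_p$ commutes with reversal of the indices, we take each $\mathbf u_j$ to have a parity $\sigma_j=\pm1$, meaning $z^{p-1}U_j(1/z)=\sigma_jU_j(z)$.

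We use two classical facts [12, 13], both for fixed $j$ and $p\to\infty$. The $j$-th largest eigenvalue of $T_p$ tends to $M$ from below. In regime II,
$$\kappa_j=\chi j^2\pi^2p^{-2}(1+o(1)).\tag{1}$$
Put $\nu=1$ in regime I and $\nu=0$ otherwise. By rank-one interlacing, $0<\kappa_j\to0$ for each fixed $j>\nu$.

## 3 Long time delay embeddings of the periodic orbits

Along a periodic orbit of period $\tilde t=2\pi/\omega$, write the signal as
$$g(t)=\bar g+\sum_{k\ne0}c_ke^{ik\omega t}.$$
As in [1], we assume that $\tau/\tilde t$ is irrational. Define
$$z_k=e^{ik\omega\tau},\qquad S_l=\sum_{k\neq0}\frac{|c_k|}{|1-z_k|^l}.$$
The $c_k$ decay faster than any power, so every $S_l$ is finite when $\tau/\tilde t$ is Diophantine. For almost every $\tau$, this holds simultaneously for any given countable family of orbits.

The delay vector is $\mathbf g(t)=(g(t),\dots,g(t+(p-1)\tau))^T$, and the embedded orbit $\mathbf v(t)\in\mathbb R^J$ has coordinates
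$$v_j(t)=\lambda_j^{-1/2}\mathbf u_j^T\mathbf g(t),\qquad j=1,\dots,J.$$
These are the projected coordinates of [1], multiplied by $\sqrt q$. The center (time average) of the embedded orbit is $\bar g\boldsymbol\xi$, where $\xi_j=\lambda_j^{-1/2}U_j(1)$.

A *readout* is a vector $\mathbf w\in\operatorname{span}(\mathbf u_1,\dots,\mathbf u_J)$ with $W(1)=1$. Equivalently, it is a linear functional of $\mathbf v$ that sends each center $\bar g\boldsymbol\xi$ to $\bar g$. Its error on an orbit is $\operatorname{err}(\mathbf w)=\max_t|\mathbf w^T\mathbf g(t)-\bar g|$. For any vector $\mathbf w$,
$$\mathbf w^T\mathbf g(t)=\bar g\,W(1)+\sum_{k\ne0}c_kW(z_k)e^{ik\omega t},\tag{2}$$
so every readout satisfies
$$\max_{k\ne0}|c_kW(z_k)|\le\operatorname{err}(\mathbf w)\le\sum_{k\ne0}|c_kW(z_k)|.\tag{3}$$

Throughout, $J$ is fixed and $p$ is sufficiently large. Unless stated otherwise, the threshold on $p$ and the constants $C$, $c$, $O(\cdot)$ depend only on $m$, $f$ and $J$, and not on the orbit.

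### 3.1 Separation of UPOs into clusters

We first show that each leading eigenvector is determined, up to an exponentially small error, by a polynomial of bounded degree. A second lemma evaluates this polynomial in regime II. Both follow the method of [14, 17, 18]. We then obtain the geometry of the clusters and the readouts.

**Lemma 1.** *There are $R>1$, $\delta>0$ and a function $b_\kappa(z)$, analytic and zero-free near $\{|z|\le R,\ |\kappa|\le\delta\}$, with the following property. For $\nu<j\le J$ and $z\in\mathbb T$,*
$$(1-z)^\nu\,(a(z)-\kappa_j)\,U_j(z)=z^{\nu-1}G_j(1/z)+(-1)^\nu\sigma_jz^pG_j(z).\tag{4}$$
*Here $G_j=b_{\kappa_j}h_j$, and $h_j$ is a power series whose Taylor polynomial $P_j$ of degree less than $d+\nu$ satisfies*
$$\|h_j-P_j\|\le CR^{-p}\|P_j\|,\qquad 0<\|P_j\|\le C\sqrt p .$$
*In regime I, $G_j(1)=m^2U_j(1)$.*

*Proof.* Write $a(z)=\mathcal A(z+1/z)$. For $R>1$ close to $1$, the function $\mathcal A$ is analytic near the filled ellipse $\{z+1/z:1\le|z|\le R\}$. It has exactly $d$ zeros there, all in $[-2,2]$.

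By Rouché's theorem and Weierstrass preparation, for small $\kappa$ the function $\mathcal A-\kappa$ is the product of $\pm$ a monic polynomial of degree $d$ and a zero-free function $\mathcal B_\kappa$. Both factors are analytic in $\kappa$. Choose the sign so that $\mathcal B_0>0$ on $[-2,2]$. Expand $\log\mathcal B_\kappa(z+1/z)=\sum_n\ell_n(\kappa)z^n$, where $\ell_n=\ell_{-n}$ is real for real $\kappa$, and set
$$b_\kappa(z)=\exp\Big(\tfrac12\ell_0(\kappa)+\sum_{n\ge1}\ell_n(\kappa)z^n\Big).$$
Then
$$a(z)-\kappa=D_\kappa(z)\,b_\kappa(z)\,b_\kappa(1/z),\tag{5}$$
where $z^dD_\kappa$ is $\pm$ a monic polynomial of degree $2d$.

Drop the index $j$. The eigenvalue equation says that the coefficients of $z^0,\dots,z^{p-1}$ in $(a-\kappa)U$ all equal $m^2U(1)$. Hence the coefficients of $z^\nu,\dots,z^{p-1}$ vanish in $X=(1-z)^\nu(a-\kappa)U$. Define $z^{\nu-1}G(1/z)$ to be the part of $X$ with exponents below $\nu$. The symmetry $z^{p-1+\nu}X(1/z)=(-1)^\nu\sigma X(z)$ gives (4). For $\nu=1$, the sum defining $G(1)$ telescopes to $m^2U(1)$.

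We have $0<\|G\|\le C\|U\|\le C\sqrt p$, and the same bounds hold for $h=G/b_\kappa$. Dividing (4) by $b_\kappa(1/z)$ gives
$$(1-z)^\nu D_\kappa(z)b_\kappa(z)U(z)=z^{\nu-1}h(1/z)\pm z^p\frac{b_\kappa(z)}{b_\kappa(1/z)}h(z).$$
The left side has no exponent below $-d$. The $n$-th Laurent coefficient of $b_\kappa(z)/b_\kappa(1/z)$ is $O(R^{-|n|})$. Comparing coefficients of $z^{\nu-1-n}$ shows that, for $n\ge d+\nu$, the $n$-th coefficient of $h$ is $O(R^{-p-n}\|h\|)$. Thus $\|h-P\|\le CR^{-p}\|h\|$, which proves the claim for large $p$. ∎

From now on, write
$$\Phi(z,\kappa)=\frac{b_\kappa(z)}{a(z)-\kappa}.$$

**Lemma 2.** *In regime II, for $j\le J$ and a suitable sign of $\mathbf u_j$,*
$$\sigma_j=(-1)^{j+1},\qquad \kappa_j=j^2\kappa_1+O(p^{-4}),\qquad P_j=-\sqrt{2\chi}\,j\pi p^{-3/2}\big(1+O(p^{-1})\big).$$
*Moreover, $U_j(1)=0$ for even $j$, and $U_j(1)=\frac{2\sqrt{2p}}{j\pi}(1+O(p^{-1}))$ for odd $j$.*

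*Proof.* Here $d=1$, so $P_j$ is a constant. Drop the index $j$ and define a small $s>0$ by $a(e^{is})=\kappa$. By (1), $ps\to j\pi$. In (5) we have $D_\kappa=2\cos s-z-1/z$ and $b_0(1)=\sqrt\chi$. Equation (4) becomes
$$(1-2z\cos s+z^2)U(z)=-\frac{h(1/z)}{b_\kappa(z)}-\sigma z^{p+1}\frac{h(z)}{b_\kappa(1/z)}.\tag{6}$$

The right side vanishes at $z=e^{is}$. Since $\kappa=O(s^2)$,
$$\frac{b_\kappa(e^{is})}{b_\kappa(e^{-is})}=\exp\Big(2i\sum_{n\geq1}\ell_n(\kappa)\sin ns\Big)=\exp\big(i\delta_0s+O(s^3)\big),\qquad \delta_0=2\sum_{n\ge1} n\ell_n(0).$$
Therefore $\exp\big(i(p+1+\delta_0)s+O(p^{-3})\big)=-\sigma$. This gives $\sigma=(-1)^{j+1}$ and $s=j\pi/(p+1+\delta_0)+O(p^{-4})$. The formula for $\kappa_j$ follows.

Let $1/b_\kappa=\sum_n\eta_nz^n$, so that $|\eta_n|\le CR^{-n}$. For $0\le n\le p/2$, the coefficient of $z^n$ on the right of (6) is $-P(\eta_n+O(R^{-p/2}))$. Solving the recurrence for the entries of $\mathbf u$ gives
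$$u_n=-\frac{P}{\sin s}\sum_{l=0}^n\big(\eta_l+O(R^{-p/2})\big)\sin\big((n+1-l)s\big)=-\frac{P}{b_\kappa(1)\sin s}\Big(\sin\frac{j\pi(n+1)}{p+1}+O(p^{-1})\Big).$$
Parity extends the last expression to all $n<p$. The normalization $\|\mathbf u\|_2=1$ now determines $P$ up to sign. Finally, (4) at $z=1$ reads $-\kappa U(1)=(1+\sigma)G(1)$, which gives $U(1)$. ∎

In regime II, define a filter and two filtered copies of the orbit by
$$K(z)=\frac{b_0(1)}{(1-z)^2\,b_0(z)},\qquad Y_-(t)=\sum_{k\ne0}c_kK(z_k)e^{ik\omega t},\qquad Y_+(t)=\sum_{k\ne0}c_kK(\bar z_k)e^{ik\omega t}.$$
None of these depends on $p$.

**Theorem 1 (position and shape).** *In regime II, $\xi_j=0$ for even $j$, and*
$$\xi_j=\frac{2\sqrt{2p}}{j\pi\sqrt M}\big(1+O(p^{-1})\big)\quad\text{for odd } j.$$
*For every orbit with $S_3<\infty$, uniformly in $t$,*
$$v_j(t)=\bar g\,\xi_j+\frac{\sqrt2\,\pi j}{\sqrt M\,p^{3/2}}\Big[Y_-(t)+(-1)^{j+1}Y_+\big(t+(p-1)\tau\big)+O(S_3/p)\Big].$$

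*Proof.* The values of $\xi_j$ follow from Lemma 2 and $\lambda_j=M+O(p^{-2})$. By (2), it remains to show that for $z\in\mathbb T\setminus\{1\}$,
$$\frac{p^{3/2}}{\sqrt2\,\pi j}U_j(z)=K(z)+\sigma_jz^{p-1}K(1/z)+O\Big(\frac1{p|1-z|^3}\Big).\tag{7}$$
Since $a(z)\asymp|1-z|^2$, there is a constant $\Lambda$ such that $|1-z|\ge\Lambda/p$ implies $a(z)\ge2\kappa_J$. For such $z$, Lemma 1 gives
$$U_j(z)=P_j\big[z^{-1}\Phi(1/z,\kappa_j)+\sigma_jz^p\Phi(z,\kappa_j)+O(R^{-p}|1-z|^{-2})\big].$$
Replacing $\kappa_j$ by $0$ changes $\Phi$ by $O(p^{-2}|1-z|^{-4})=O(p^{-1}|1-z|^{-3})$. By (5), $-\sqrt\chi\,z^{-1}\Phi(1/z,0)=K(z)$. Inserting the value of $P_j$ proves (7) in this range.

For $|1-z|<\Lambda/p$, the bounds $|U_j|\le\sqrt p$ and $|K|\le C|1-z|^{-2}$ show that every term of (7) is absorbed by the remainder. ∎

For $J=3$, the centers lie on a line whose direction tends to $(3,0,1)$, and they spread at rate $\sqrt p$. Each orbit becomes asymptotically parallel to the plane spanned by $(1,0,3)$ and $(0,1,0)$.

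The oscillating part of $p^{3/2}(2v_1+v_2)$ converges to a fixed nonzero multiple of $Y_-$. An orbit with a nonconstant signal therefore has diameter of exact order $p^{-3/2}$. Since $K$ has no zeros, $Y_-$ determines $g(t)-\bar g$. Thus different signals in the same cluster remain distinguishable from the first two coordinates after rescaling.

The next theorem cancels the oscillation by Richardson extrapolation in the eigenvalue. It is analogous to the classical design of windows by combining sinusoids [21].

**Theorem 2 (rates of separation).**

*(a) In regime I, the readout $\mathbf w=\mathbf u_1/U_1(1)$ satisfies $\operatorname{err}(\mathbf w)\le2S_1p^{-1}+C\|g\|_\infty p^{-2}$. With a suitable sign, $\xi_1=|m|^{-1}+O(p^{-1})$.*

*(b) In regime II, let $L=\lceil J/2\rceil$, let $j$ and $l$ range over $1,3,\dots,2L-1$, and set*
$$\mathbf w=\sum_j\gamma_j\frac{\mathbf u_j}{U_j(1)},\qquad\gamma_j=\prod_{l\ne j}\frac{\kappa_l}{\kappa_l-\kappa_j}.$$
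*Then $\operatorname{err}(\mathbf w)\to0$ for every orbit, and $\operatorname{err}(\mathbf w)\le CS_{2L}\,p^{-2L}$.*

*(c) In regime II with $J=3$, the weights can be chosen independently of the system:*
$$\max_t\Big|\frac98\,\frac{v_1(t)}{\xi_1}-\frac18\,\frac{v_3(t)}{\xi_3}-\bar g\Big|\le CS_4\,p^{-4}.$$

*Proof.* (a) We have $m^2p\le\lambda_1\le m^2p+M$, and $\mathbf u_1$ is proportional to $(\lambda_1-T_p)^{-1}\mathbf 1$. Equivalently,
$$\mathbf u_1\propto\mathbf 1+\mathbf e,\qquad \mathbf e=(\lambda_1-T_p)^{-1}\big(T_p\mathbf 1-f(1)\mathbf 1\big).\tag{8}$$
Now $\|T_p\mathbf 1-f(1)\mathbf 1\|_1\le2\sum_{n\ge1}n|r_n|$ and $\|T_p\|_{1\to1}\le\sum_n|r_n|$. A Neumann series gives $\|\mathbf e\|_1\le C/p$. This yields the value of $\xi_1$, and also $\|\mathbf w-\mathbf 1/p\|_1\le Cp^{-2}$. The generating polynomial of $\mathbf 1/p$ is $(1-z^p)/(p(1-z))$, so (2) gives the bound.

(b) By (1), the $\gamma_j$ are bounded. They are the Lagrange weights for evaluation at $\kappa=0$, so
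$$\sum_j\gamma_j=1,\qquad\sum_j\gamma_j\kappa_j^n=0\quad(1\le n<L).$$
Fix $z\in\mathbb T\setminus\{1\}$ and define
$$\Theta(\kappa)=-\frac{\kappa}{a(z)-\kappa}\cdot\frac{z^{-1}b_\kappa(1/z)+z^pb_\kappa(z)}{2b_\kappa(1)}.$$
Let $\varrho=c_0a(z)$, where $c_0=\min(1/2,\delta/M)$. On the disc $|\kappa|\le\varrho$, the function $\Theta$ is analytic, vanishes at $0$, and is bounded independently of $z$ and $p$. Hence $\Theta(\kappa)=\sum_{n\ge1}\Theta_n\kappa^n$ with $|\Theta_n|\le C\varrho^{-n}$.

Suppose that $\kappa_J\le\varrho/2$. Lemma 1 gives $U_j(z)/U_j(1)=\Theta(\kappa_j)+O(R^{-p})$ for odd $j$. The powers $n<L$ cancel in $W$, so
$$|W(z)|\le C(\kappa_J/\varrho)^L+CR^{-p}\le C(p|1-z|)^{-2L}.$$
If instead $\kappa_J>\varrho/2$, then $p|1-z|\le C$. In all cases, Lemma 2 gives $|W(z)|\le\sqrt p\,\|\mathbf w\|_2\le C$. Altogether,
$$|W(z)|\le C\min\{1,(p|1-z|)^{-2L}\}.$$
Both claims follow from (3), the first by dominated convergence.

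(c) Repeat (b) with $\gamma_1=9/8$ and $\gamma_3=-1/8$. The linear term is now $\Theta_1(9\kappa_1-\kappa_3)/8$. By Lemma 2 it is $O(p^{-4}|1-z|^{-2})$, which is within the same bound. ∎

In regime II, two orbits with different averages are therefore separated by a hyperplane in $\mathbb R^J$ once
$$p^{2L}>C\,\frac{S_{2L}+S'_{2L}}{|\bar g-\bar g'|},$$
where primes refer to the second orbit.

### 3.2 Limits on the separation of UPOs

We now show that no readout has a better order, even if it is tailored to a single orbit. Some heights must be excluded, since a window close to a whole number of periods can be exceptionally accurate.

**Theorem 3 (lower bounds).** *Fix an orbit whose signal is not a trigonometric polynomial, and fix $\varepsilon>0$. There are a constant $c>0$, depending also on the orbit and on $\varepsilon$, and a set of heights $p$ of natural density at least $1-\varepsilon$, on which every readout satisfies*
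$$\operatorname{err}(\mathbf w)\ge\begin{cases}c\,p^{-1}&\text{in regime I},\\ c\,p^{-2\lceil J/2\rceil}&\text{in regime II},\\ c&\text{in regime III}.\end{cases}$$

*Proof.* We may assume $J\ge2$. We attach a size $N$ to each readout, bound $N$ from below, and then show that $\operatorname{err}(\mathbf w)\ge cN$.

*Step 1: the size of a readout.* Write
$$\mathbf w=\alpha(\mathbf 1+\mathbf e)+\tilde{\mathbf w},\qquad\tilde{\mathbf w}=\sum_{\nu<j\le J}\alpha_j\mathbf u_j .$$
In regime I the first term comes from (8). In the other regimes it is absent, and we set $\alpha=0$.

For each parity $\sigma$, list the $\kappa_j$ with $\nu<j\le J$ and $\sigma_j=\sigma$ as $\kappa^\sigma_1,\dots,\kappa^\sigma_{n_\sigma}$. Newton's interpolation formula, which allows repeated nodes, provides polynomials $Q_i^\sigma$ of degree less than $d+\nu$ such that
$$\sum_{j:\,\sigma_j=\sigma}\alpha_jP_j(z)\,\psi(\kappa_j)=\sum_{i=1}^{n_\sigma}Q^\sigma_i(z)\,\psi[\kappa^\sigma_1,\dots,\kappa^\sigma_i]\tag{9}$$
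for every $\psi$ analytic near the nodes. Brackets denote divided differences. Let $F^\sigma(z)$ be the value of (9) for $\psi=\Phi(z,\cdot)$, and put
$$N=|\alpha|+\sum_{\sigma,i}\|Q_i^\sigma\|,\qquad\Delta(z)=\min_{\nu<j\le J}|a(z)-\kappa_j|.$$
The Leibniz rule for divided differences gives $|F^\sigma(z)|\le CN\Delta(z)^{-n_\sigma}$ on $\mathbb T$. Lemma 1 gives
$$(1-z)^\nu\tilde W(z)=\sum_\sigma\big[z^{\nu-1}F^\sigma(1/z)+(-1)^\nu\sigma z^pF^\sigma(z)\big]+O\Big(\frac{\sqrt p\,R^{-p}\|\tilde{\mathbf w}\|_2}{\Delta(z)}\Big).\tag{10}$$

We check that the remainder is negligible compared with $N$. By (5), if $\Delta(z)<p^{-4d}$, then $z$ lies within $Cp^{-2}$ of a zero of some $D_{\kappa_j}$. So the subset of $\mathbb T$ where $\Delta(z)<p^{-4d}$ or $|1-z|<p^{-2}$ has measure $O(p^{-2})$. Since $|\tilde W|^2\le p\|\tilde{\mathbf w}\|_2^2$, this subset carries a fraction $O(1/p)$ of $\int_{\mathbb T}|\tilde W|^2$.

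Apply (10) on the complement, use Parseval's identity, and absorb the remainder into the left side. This gives $\|\tilde{\mathbf w}\|_2\le Cp^{4dJ+2}N$, and hence
$$\sqrt p\,R^{-p}\|\tilde{\mathbf w}\|_2=O(R^{-p/2}N).\tag{11}$$

*Step 2: a lower bound for $N$.* In regimes II and III, evaluating (10) at $z=1$ gives
$$1=2F^+(1)+O\big(R^{-p/2}N/\Delta(1)\big).$$
In regime II, $n_+=\lceil J/2\rceil$ and $\Delta(1)=\kappa_1\asymp p^{-2}$, so $N\ge cp^{-2\lceil J/2\rceil}$. In regime III, $\Delta(1)\to a(1)>0$, so $N\ge c$.

In regime I, the last statement of Lemma 1 gives
$$1=\alpha(p+\mathbf 1^T\mathbf e)+m^{-2}\sum_{j=2}^J\alpha_jG_j(1).$$
The sum is $O(N)$, by (11) and by (9) with $z=1$ and $\psi(\kappa)=b_\kappa(1)$. Hence $N\ge c/p$.

*Step 3: a fixed space of limiting filters.* Let
$$\phi_i(z)=\frac{\partial_\kappa^{i-1}\Phi(z,0)}{(i-1)!}.$$
Let $\mathcal V$ be the complex span of the constant $1$ and the functions $z^l\phi_i$, for $0\le l<d+\nu$ and $1\le i\le J$.

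These functions are linearly independent. Indeed, $a^i\phi_i$ equals $b_0$ plus $a$ times a function analytic near $\mathbb T$. Suppose that $\alpha+\sum_{i\le I}Q_i\phi_i=0$ with $Q_I\ne0$. Multiplying by $a^I$ shows that $Q_I$ vanishes at all $2d$ zeros of $a$, with multiplicity. This contradicts $\deg Q_I<d+\nu\le2d$.

Set $F_0^\sigma=\sum_iQ_i^\sigma\phi_i$, and define
$$F=\alpha+F_0^++F_0^-,\qquad \tilde F=\alpha+F_0^+-F_0^-.$$
By independence, the norm of $(F,\tilde F)$ in $\mathcal V^2$ is comparable to $N$. At a fixed $z\in\mathbb T$ with $a(z)\ne0$, the divided differences of $\Phi(z,\cdot)$ converge to the $\phi_i(z)$, because all nodes tend to $0$. Thus (8), (10) and (11) give, uniformly over readouts,
$$(1-z)^\nu W(z)=z^{\nu-1}F(1/z)+(-1)^\nu z^p\tilde F(z)+o(N).\tag{12}$$

*Step 4: finitely many harmonics detect $N$.* Let $n=\dim\mathcal V$. There are infinitely many $k>0$ with $c_k\ne0$ and $a(z_k)\ne0$, and the corresponding $z_k$ are distinct. A nonzero element of $\mathcal V$ is meromorphic near $\mathbb T$, so it has finitely many zeros there.

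Among these indices we can therefore choose $k_1<\dots<k_n$ such that evaluation at the points $\bar z_k$ is an isomorphism $\mathcal V\to\mathbb C^n$. We can then choose larger indices $k_{n+1}<\dots<k_{2n}$ such that evaluation at the points $z_k$ is an isomorphism. For $\zeta\in\mathbb C$, define $\mathcal L_\zeta:\mathcal V^2\to\mathbb C^{2n}$ by
$$\mathcal L_\zeta(F,\tilde F)=\Big(z_k^{\nu-1}F(\bar z_k)+(-1)^\nu\zeta^k\tilde F(z_k)\Big)_{k=k_1,\dots,k_{2n}}.$$

The determinant of $\mathcal L_\zeta$ is a polynomial in $\zeta$. By Laplace expansion, its coefficient of $\zeta^{k_{n+1}+\dots+k_{2n}}$ is a unimodular multiple of the product of the two evaluation determinants. This coefficient is nonzero, so the determinant has finitely many zeros on $\mathbb T$.

Remove open arcs of total normalized length at most $\varepsilon$ around these zeros. On the rest of $\mathbb T$, the inverse $\mathcal L_\zeta^{-1}$ is uniformly bounded. By Weyl's equidistribution theorem, $\zeta=e^{ip\omega\tau}$ avoids the arcs for a set of $p$ of density at least $1-\varepsilon$. Since $z_k^p=\zeta^k$, equation (12) gives $\max_i|W(z_{k_i})|\ge cN$ for all large $p$ in this set. By (3), $\operatorname{err}(\mathbf w)\ge cN$, and Step 2 completes the proof. ∎

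For orbits as in Theorem 3 with all $S_l$ finite, Theorems 2 and 3 determine the best order of error, outside a set of heights of arbitrarily small density:

| Chaotic signal | $J$ leading coordinates | $J=3$ |
|---|---|---|
| I: nonzero mean | $p^{-1}$ | $p^{-1}$ |
| II: zero mean, peak at zero frequency | $p^{-2\lceil J/2\rceil}$ | $p^{-4}$ |
| III: zero mean, peak elsewhere | no convergence | no convergence |

The last row has a geometric meaning. If $\boldsymbol\xi\ne0$, then $\boldsymbol\xi^T\mathbf v/\|\boldsymbol\xi\|_2^2$ is a readout. So in regime III, at the heights of Theorem 3,
$$\max_t\|\mathbf v(t)-\bar g\boldsymbol\xi\|_2\ge c\|\boldsymbol\xi\|_2 .$$
The distance between two centers is $|\bar g-\bar g'|\,\|\boldsymbol\xi\|_2$. The orbits therefore do not shrink relative to their spacing, although they need not intersect.

### 3.3 Hankel matrices of finite width

In regime II the leading eigenvalue gaps are of order $p^{-2}$, so the eigenvectors are sensitive to sampling error, as also noted in [16]. Under one further hypothesis, a polynomial width is sufficient.

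**Theorem 4.** *In regime II, suppose that the fourth-order cumulants of the sampled signal are absolutely summable. Draw the initial point from $\mu$, and let $p,q\to\infty$ with $p^5/q\to0$. With suitable signs, the left singular vectors $\hat{\mathbf u}_j$ of $H^c$ satisfy*
$$\|\hat{\mathbf u}_j-\mathbf u_j\|_2=O_{\mathbb P}\big(\sqrt{p^5/q}\big),\qquad j\le J.$$
*The readout of Theorem 2(c), computed from $\hat{\mathbf u}_1$ and $\hat{\mathbf u}_3$, has error at most $CS_4p^{-4}+O_{\mathbb P}(\sqrt{p^5/q})$.*

*Proof.* Let $\hat C=H^c(H^c)^T/q$. For unit vectors $\mathbf u,\mathbf u'$, we have $\mathbf u^T\hat C\mathbf u'=q^{-1}\sum_{n<q}X_nX_n'$, where $X$ and $X'$ are the sampled signal filtered by $\mathbf u$ and $\mathbf u'$.

The covariance of $X_0X_0'$ and $X_nX_n'$ is a sum of two products of covariances and one fourth cumulant. By Parseval's identity and $|U|^2,|U'|^2\le p$, each covariance sequence has squared $\ell^2$ norm at most $M^2p$. By Cauchy–Schwarz, the cumulant terms sum in modulus to at most the absolute cumulant sum of the signal. Hence $\operatorname{Var}(\mathbf u^T\hat C\mathbf u')\le Cp/q$, where $C$ now also depends on that sum.

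Since $a\ge c|1-z|^2$, comparison with the second-difference matrix gives $\kappa_j\ge cj^2/p^2$ for all $j\le p$. Put $\mathcal K=MI-C_p$ and $E=\mathcal K^{-1/2}(\hat C-C_p)\mathcal K^{-1/2}$. In the basis $\mathbf u_j$,
$$\mathbb E\|E\|_F^2\le C\frac pq\Big(\sum_j\kappa_j^{-1}\Big)^2\le C\frac{p^5}q .$$
When $\|E\|_2\le1/2$, the matrix $MI-\hat C$ is positive definite and
$$\|(MI-\hat C)^{-1}-\mathcal K^{-1}\|_2\le2\|E\|_2/\kappa_1 .$$
By (1), the top $J+1$ eigenvalues of $\mathcal K^{-1}$ have gaps comparable to $1/\kappa_1$. The Davis–Kahan theorem [22] bounds the change in an eigenvector by a constant times the perturbation divided by the gap. Thus $\|\hat{\mathbf u}_j-\mathbf u_j\|_2\le C\|E\|_2$.

Since $U_j(1)\asymp\sqrt p$ for $j=1,3$, the readout changes by $O(\|E\|_2)$ in $\ell^1$. As $g$ is bounded, this proves the last claim. ∎

## 4 Results

We now apply the theorems to specific systems. All statements in this section are analytical.

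### 4.1 Lorenz attractor

By [20], the standing assumption holds for the observables below when $\tau$ is small, since then $r_1>0$.

On a UPO, $x_1$ is never a trigonometric polynomial. If it had degree $n\ge1$, the first equation would give $x_2$ degree $n$, and the third would give $x_3$ degree $2n$. The product $x_1x_3$ would then have degree $3n$, contradicting the second equation. If $x_1$ is constant, the orbit is an equilibrium.

#### 4.1.1 Case I: The observable $x_1+c$ with $c\neq0$

The symmetry $(x_1,x_2,x_3)\mapsto(-x_1,-x_2,x_3)$ preserves the unique SRB measure. Hence $m=c$, and regime I holds. For almost every small $\tau$ and every UPO,
$$v_1(t)=\frac{\bar x_1+c}{|c|}+O(p^{-1}),$$
with a constant depending on the orbit. The first singular coordinate alone thus orders the UPOs by $\bar x_1$. By Theorem 3, no fixed number of further coordinates improves the order.

#### 4.1.2 Case II: The observable $x_1$

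This is the observable used in [1], and it has $m=0$. Regime II predicts the arrangement reported there, with symmetric orbits at the center and mirror pairs on opposite sides. We have not proved that the spectrum of $x_1$ is maximal at zero frequency, so this application is conditional.

The condition can be weakened to $f(1)>0$ by a fixed prefilter. Averaging neighboring samples $n$ times preserves all orbit averages and multiplies $f(e^{is})$ by $\cos^{2n}(s/2)$. For $|s|\le\pi$ we have $\cos^{2n}(s/2)\le e^{-ns^2/4}$ and $f(e^{is})\le f(1)e^{Cs^2}$. Any $n>4C$ therefore gives regime II. The same argument applies to any centered observable with $f(1)>0$, including the borderline case omitted in Section 2.3.

#### 4.1.3 Case III: The observable $x_2-\theta x_1$ with $\theta$ close to 1

Here $g=(1-\theta)x_1+\dot x_1/10$, so $m=0$ and $\bar g=(1-\theta)\bar x_1$. For $\theta<1$, the limit in Theorem 1 of [1] orders the UPOs exactly as it does for $x_1$.

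At $\theta=1$, the observable is the time derivative of a bounded function. Its continuous-time power spectrum therefore vanishes at zero frequency, but it does not vanish identically. The Riemann sums $\tau f(e^{is\tau})$ converge to this spectrum as $\tau\to0$. Hence $f(1)<M$ for each small $\tau$, and by continuity this persists for $\theta$ near $1$.

Regime III thus holds. The $k$-th harmonic of $g$ is that of $x_1$ multiplied by $1-\theta+ik\omega/10\neq0$, so Theorem 3 applies to every UPO with $\tau/\tilde t$ irrational. For these linear observables, the orbits do not contract to clusters in any fixed number of leading coordinates.

### 4.2 Rössler attractor

Averaging the first equation gives $m=\int x_2\,d\mu=-\int x_3\,d\mu<0$. If the standing assumption holds, which we have not proved for this system, regime I applies and
$$v_1(t)=\frac{\bar x_2}{|m|}+O(p^{-1})$$
for every orbit with $S_1<\infty$. The order of the clusters is then fixed by $\bar x_2$, without reference to a symbolic partition. This is consistent with the observation in [1] that symbol counts do not order the Rössler orbits.

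### 4.3 A piecewise linear Lorenz map

Theorems 1 and 2 hold with the same proofs for cycles of maps, where the Fourier series is finite and the $z_k$ are roots of unity other than $1$.

Consider $x\mapsto2x-\operatorname{sgn}x$ on $[-1,1]$, with normalized Lebesgue measure and $g(x)=x$. The two preimages of $x$ average to $x/2$, so $r_n=2^{-|n|}/3$ and
$$f(e^{is})=\frac1{5-4\cos s}.$$
This is regime II. Label $x>0$ by $A$ and $x<0$ by $B$. Summing the map around a cycle gives $\sum x_n=\sum\operatorname{sgn}x_n$, so $\bar g=(\rho-1)/(\rho+1)$ exactly. For every cycle,
$$\frac98\,\frac{v_1}{\xi_1}-\frac18\,\frac{v_3}{\xi_3}=\frac{\rho-1}{\rho+1}+O(S_4p^{-4}).$$
For this model, the symbol-ratio law of [1] is therefore a theorem about the first three singular coordinates.

## 5 Conclusions

We have shown that the clustering of periodic orbits in the leading delay coordinates is governed by the mean of the chaotic signal and the location of its spectral maximum. A nonzero mean gives separation of order $p^{-1}$. A centered signal with a unique nondegenerate peak at zero frequency gives order $p^{-2\lceil J/2\rceil}$, with explicit positions and shapes. A centered signal that peaks elsewhere gives no contraction. In particular, subtracting the mean from the data can either improve the order of separation or destroy the contraction.

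Several questions remain open. A validated computation of the spectrum of the Lorenz variable $x_1$ would settle Case II. The results are asymptotic in $p$ and do not certify the particular finite matrices plotted in [1]. We also do not know whether the width condition $q\gg p^5$ is necessary. Extending the analysis to block Hankel matrices would require a matrix Wiener–Hopf factorization.
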